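\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand\ind{\operatorname{ind}}
\newcommand\Ind{\operatorname{Ind}}
\newcommand\Op{\operatorname{Op}}
\newcommand\ch{\operatorname{ch}}
\newcommand\Td{\operatorname{Td}}
\newcommand\CC{\mathbb C}
\newcommand\RR{\mathbb R}
\newcommand\ZZ{\mathbb Z}
\newcommand\bS{\mathbb S}
\newcommand\A{\mathcal A}
\newcommand\D{\mathcal D}
\newcommand\cH{\mathcal H}
\newcommand\T{\mathcal T}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Index of a FIO and the harmonic oscillator]
{The index of a Fourier integral operator and the harmonic oscillator}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\Phi$ be an elliptic Fourier integral operator that quantizes a contact
diffeomorphism between the cosphere bundles of two closed manifolds.
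Leichtnam, Nest and Tsygan proved that
$\ind\Phi=\int_M e^{\theta_0}\hat A(M)$, where $M$ is glued from the two ball
bundles and $\theta_0$ is a class determined by the symbol of $\Phi$. We give
a short proof, valid in every dimension. We embed $M$ in a Euclidean space,
quantize the coordinates, and form a family of Fredholm operators whose index
is zero by a linear homotopy. Computing this index again from the ground state
of the harmonic oscillator gives the formula.
\end{abstract}

\maketitle \tableofcontents

\section{Introduction}

Let $X$ and $Y$ be closed connected Riemannian manifolds of dimension $n\geq1$.
A contact diffeomorphism $S^*X\to S^*Y$ that respects the coorientations is
the same thing as a homogeneous symplectomorphism
$\phi:T^*X\setminus X\to T^*Y\setminus Y$. Let $\Phi:L^2(X)\to L^2(Y)$ be an
elliptic Fourier integral operator of order zero, acting on half-densities,
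whose canonical relation is the graph of $\phi$. It is a Fredholm operator.
Its index arose in Weinstein's comparison of the spectra of two Laplacians
\cite{W1}. Atiyah and Weinstein conjectured a formula for it on the closed
manifold obtained by gluing the two ball bundles; see \cite{W2}.

Epstein and Melrose \cite{EM} settled the case $X=Y$ with the Heisenberg
calculus. Leichtnam, Nest and Tsygan \cite{LNT} obtained a formula for all
$X$, $Y$ and $\Phi$ from the algebraic index theorem for symplectic Lie
algebroids \cite{NT}. Epstein \cite{E} proved a more general gluing formula for
Szeg\H o projectors by solving subelliptic boundary problems. Boutet de Monvel,
Leichtnam, Tang and Weinstein \cite{BLTW} gave a simpler proof for Stein
fillings. They develop an asymptotic equivariant index for Toeplitz operators
and reduce to the Atiyah--Singer formula by a contact embedding in a sphere. To
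apply either of the last two results to $\Phi$, one also needs Grauert tubes
and the vanishing of the index of the Guillemin transform \cite[\S5]{W2}.
Recently Deeley, Goffeng, Masters and Rezaei \cite{DGMR} extended the theorem
of \cite{EM} to families, using equivariant $KK$-theory.

Our purpose is to derive the formula of \cite{LNT} from four classical facts:
the symbolic calculus up to the first Poisson bracket, the leading term of
Egorov's theorem, the spectrum of the harmonic oscillator, and the Chern
character of a Thom class. No index theorem is assumed, except for Noether's
formula on the circle when $n=1$.

\medskip

We need some notation. Put $\omega=\sum d\xi_k\wedge dx_k$ and
$\{f,g\}=H_fg=\partial_\xi f\cdot\partial_xg-\partial_xf\cdot\partial_\xi g$.
Cotangent bundles are oriented by $\omega^n$. Let $r=|\xi|$ on $T^*X$, and let
$r=|\phi^{-1}(\eta)|$ on $T^*Y$, with $r=0$ on the zero section. The sets
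$\{r\leq4\}$ are denoted by $B_X$ and $B_Y$; radial rescaling identifies them
with the unit ball bundles. Let
$$M=B_X\cup_\phi B_Y ,$$
oriented like $B_X$ and oppositely to $B_Y$. (In \cite{LNT} the gluing map is
composed with the antipodal map, which gives a diffeomorphic manifold.) Fix a
smooth function $\rho=\rho(r)$ with values in $[0,1]$, equal to $0$ for
$r\leq1$ and to $1$ for $r\geq2$.

Divide the principal symbol of $\Phi$ by the symplectic half-density. The
result is a nowhere vanishing section $\sigma$ of the Maslov bundle over
$T^*X\setminus X$, homogeneous of degree zero. That bundle has locally constant
transition functions, so we may set
\begin{equation}\label{theta}
\alpha=\frac1i\,\frac{d\sigma}{\sigma},\qquad
\theta_0=-\frac1{2\pi}\,d\rho\wedge\alpha .
\end{equation}
Here $\alpha$ is a closed form pulled back from $S^*X$. The form $\theta_0$ is
supported in the interior of $B_X$, and we extend it by zero to $M$.

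\medskip

The strategy is the following. We embed $M$ in a Euclidean space $V$ and
quantize the coordinates of $V$, once on $X$ and once on $Y$. The operator
$\Phi$ joins the two quantizations into a family of Fredholm operators
parametrized by $V$, whose index is zero. For small $\hbar$ the family is
invertible away from $M$ and two extra points. The two points contribute
$-\ind\Phi$, and $M$ contributes a Riemann--Roch number.

The steps are as follows.

\medskip

\noindent{\bf 1.} In Section \ref{calculus} we complete $\Phi$ to a unitary
operator and recall the calculus we need.

\medskip

\noindent{\bf 2.} In Section \ref{family} we construct the family and show that
its index vanishes.

\medskip

\noindent{\bf 3.} In Section \ref{ground} we compare the operator at a point of
$M$ with a harmonic oscillator. The ground states form a line bundle $L$ over
$M$, trivial over $B_X$ and over $B_Y$.

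\medskip

\noindent{\bf 4.} In Section \ref{RR} we deduce that
$\ind\Phi=\int_M\Td(E)\,e^{c_1(L)}$, where $E$ is glued from the tangent
bundles of $T^*X$ and $T^*Y$.

\medskip

\noindent{\bf 5.} In Section \ref{local} we obtain the main result,
Theorem \ref{main}:

\smallskip

{\em The class of $\theta_0$ is the constant term of the characteristic class
of the deformation attached to $\Phi$ in \cite{LNT}, and
$$\ind\Phi=\int_Me^{\theta_0}\hat A(M)
=\int_{B_X}e^{\theta_0}\hat A(T^*X)-\int_{B_Y}e^{\theta_0}\hat A(T^*Y),$$
the last two $\hat A$-forms being computed from connections that correspond
under $\phi$ near the boundary.}

\smallskip

\noindent We never have to compute how $\Phi$ glues the two halves of $L$. It is
enough that $L$ has rank one.

\begin{remark}
Several ideas are borrowed. Embedding in a Euclidean space and dividing Thom
classes is the method of Atiyah and Singer \cite{AS}, and an embedding of a
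different kind was applied to the present problem in \cite{BLTW}. For almost
commuting matrices $A_j$ and Clifford generators $\gamma_j$, the operator
$\sum\gamma_j(A_j-z_j)$ and the ground states of $\sum(A_j-z_j)^2$ are used in
physics to recover a classical manifold \cite{BD,SS}, and the line bundle of
such states appears in \cite{IMM}. The first operator is also Loring's
localizer \cite{Lo}. Lemma \ref{harmonic} is a version of the harmonic
approximation \cite{Si}, and the cancellation in Lemma \ref{gap} is the one
used by Witten \cite{Wi}. We have not found the family of Section \ref{family},
or the resulting proof, in the literature. The more general fillings of
\cite{E,BLTW} are not considered here.
\end{remark}

\section{Symbolic calculus and Egorov's theorem}\label{calculus}

\subsection{A unitary completion of $\Phi$}

The spaces $\ker\Phi$ and $\ker\Phi^*$ are finite dimensional and consist of
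smooth half-densities. Let $\Pi$ be the orthogonal projection onto $\ker\Phi$.
Multiply $\Phi$ on the right by the invertible pseudodifferential operator
$(\Phi^*\Phi+\Pi)^{-1/2}$. This preserves the index. It also preserves the class
of $\theta_0$, because $\alpha$ changes by the differential of a function on
$S^*X$. We therefore assume that $\Phi$ is a partial isometry. Put
$$\cH_X=L^2(X)\oplus\ker\Phi^*,\qquad \cH_Y=L^2(Y)\oplus\ker\Phi .$$
Then $U(u,v)=(\Phi u+v,\Pi u)$ is a unitary operator from $\cH_X$ to $\cH_Y$.

\subsection{Quantization}

To account for the second summand, we add an isolated point $*$ to $T^*X$. An
{\em observable} is a smooth function $f$ on $T^*X\sqcup\{*\}$ whose
restriction to $T^*X$ equals a constant $f(\infty)$ outside a compact set. A
family of observables is {\em bounded} if it is bounded in $C^\infty$ and this
compact set can be kept fixed. Poisson brackets are zero at $*$.

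Choose real functions $\psi_i$, supported in coordinate balls, with
$\sum\psi_i^2=1$. Put $\Op(p)=\sum\psi_i\,p^w(x,D)\,\psi_i$, the Weyl
quantization being taken in the $i$-th chart. For $0<\hbar\leq1$ define an
operator on $\cH_X$ by
$$Q(f)=\Op\big(f(x,\hbar\xi)\big)\oplus f(*).$$
Then $Q(1)=1$, the operator $Q(f)-f(\infty)$ is compact, and $Q(f)$ is
self-adjoint for real $f$. On $L^2(X)$ it is a semiclassical pseudodifferential
operator with principal symbol $f$. In operator norm, and uniformly on bounded
families, we have $Q(f)=O(1)$ and
\begin{equation}\label{product}
\begin{aligned}
Q(f)Q(g)&=Q(fg)+O(\hbar),\\
[Q(f),Q(g)]&=\tfrac\hbar i\,Q(\{f,g\})+O(\hbar^2);
\end{aligned}
\end{equation}
see \cite[Chapters 4 and 14]{Z}. We use the same notation on $Y$.

\begin{lemma}\label{egorov}
Let $f$ and $g$ be observables for $X$ and $Y$ with $f=g\circ\phi$. Suppose that
both are equal to one and the same constant near the zero section and at $*$.
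Then $U^*Q(g)U=Q(f)+O(\hbar)$.
\end{lemma}

\begin{proof}
We may assume that the constant is zero. For small $\hbar$, the symbols
$\hbar^{-1}f(x,\hbar\xi)$ vanish for $|\xi|\leq1$ and are bounded in
$S^1_{1,0}$. For any $p\in S^1_{1,0}$ that vanishes for $|\xi|\leq1$, Egorov's
theorem \cite[Theorem 25.3.5]{H} says that
$$\Phi^*\Op(p\circ\phi^{-1})\,\Phi-\Op(p)$$
has order zero, and so is bounded on $L^2$. By the closed graph theorem its norm
is bounded by a seminorm of $p$. Let $G=\Op(g(y,\hbar\eta))$. Since $\phi$ is
homogeneous, we get $\Phi^*G\Phi=\Op(f(x,\hbar\xi))+O(\hbar)$.

The other three matrix entries of $U^*Q(g)U$ contain the restriction of $G$ or
$G^*$ to $\ker\Phi^*$. These restrictions are $O(\hbar)$, because $G$ and $G^*$
are $O(\hbar)$ as operators from $H^1(Y)$ to $L^2(Y)$.
\end{proof}

\section{A family of Fredholm operators attached to $\Phi$}\label{family}

\subsection{Embedding of $M$}

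The parts $\{1\leq r\leq4\}$ of $B_X$ and $B_Y$ together form a cylinder
$[-3,3]\times S^*X$ in $M$, with coordinate $t=4-r$ on $B_X$ and $t=r-4$ on
$B_Y$. Let $V=\RR\times V'$ be a Euclidean space of large even dimension, with
points $z=(t,z')$. Embed the cylinder by means of $t$ and an embedding of $S^*X$
in $V'$. Extend this to an embedding of $M$, with $t>3$ on the rest of $B_X$ and
$t<-3$ on the rest of $B_Y$. From now on $M\subset V$. Put
$$\kappa(t,z')=(|t|,z'),\qquad q=(-1,0),\qquad z_*=(t_*,0),$$
where $t_*>1+\max_M|t|$.

The restrictions of $\kappa$ to $B_X$ and $B_Y$ are embeddings, and they
correspond under $\phi$ for $1\leq r\leq4$. Extend them to $V$-valued observables
$a_X$ and $a_Y$ with the following properties, where $a$ stands for either:
\begin{itemize}
\item $a_X=a_Y\circ\phi$ for $r\geq1$;
\item the first component of $a$ is negative for $r>4$;
\item $a(\infty)=q$ and $a(*)=z_*$.
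\end{itemize}
In order to apply Lemma \ref{egorov}, we deform $a$ near the zero section. For
$t\in\RR$ let
$$a^t=a+\big(1-\min(|t|,1)\big)(1-\rho)(z_*-a).$$
Thus $a^t=a$ for $|t|\geq1$, while $a^0_X$ and $a^0_Y$ satisfy the hypotheses of
Lemma \ref{egorov}.

For $z=(t,z')$ put $b_z=a^t-\kappa(z)$, using $a_X$ if $t\geq0$ and $a_Y$ if
$t\leq0$. (Either choice may be made at $t=0$.) The maps $a^t$ and $a$ can differ
only where $|t|<1$ and $r<2$. There the first components of both are at least
$2$. So $b_z$ has the same zeros as $a-\kappa(z)$, and agrees with it near them.
Explicitly:
\begin{itemize}
\item if $z=m\in M$, the only zero of $b_m$ is the point $m$ of $B_X$ or $B_Y$,
and $db_m(m)=da(m)$ is injective;
\item if $z=\pm z_*$, the only zero of $b_z$ is $*$;
\item for all other $z$ there is no zero.
\end{itemize}

\subsection{The family and its index}

Apply $Q$ to each component in an orthonormal basis of $V$, and set
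$$
\A(t)=\begin{cases}Q(a_X^t),&t\geq0,\\ U^*Q(a_Y^t)U+R,&t\leq0,\end{cases}
\qquad R=Q(a^0_X)-U^*Q(a^0_Y)U .
$$
This is a bounded, norm continuous path of tuples of self-adjoint operators on
$\cH_X$. The components of $\A(t)-q$ are compact, and $R=O(\hbar)$ by
Lemma \ref{egorov}.

Let $\bS=\bS^+\oplus\bS^-$ be the spinor module of $V$. Clifford multiplication
$\gamma(v)=\sum v_j\gamma_j$ is odd and self-adjoint, with $\gamma(v)^2=|v|^2$.
For a tuple of operators write $\gamma(A)=\sum\gamma_j\otimes A_j$. Our family is
$$\D(z)=\gamma\big(\A(t)-\kappa(z)\big)\quad\text{on }\bS\otimes\cH_X,
\qquad z=(t,z')\in V .$$

We use the index of Fredholm families \cite[Appendix]{A} in its compactly
supported form. Consider a norm continuous family of odd self-adjoint Fredholm
operators on a graded Hilbert bundle, invertible outside a compact subset of the
base. Its part from even to odd vectors has an index $\Ind$ in the $K$-theory
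with compact supports of the base. The index is additive, and it vanishes for
invertible families. It is invariant under homotopies that stay invertible
outside a fixed compact set. It is the extension by zero of the index over any
open set outside which the family is invertible. For a bundle $W$ of finite rank
with an odd endomorphism $\gamma$, it is the usual difference class $[W,\gamma]$.

\begin{proposition}\label{zero}
$\Ind\D=0$ in $K_c(V)$.
\end{proposition}

\begin{proof}
Since $|q-\kappa(z)|\geq1$, the operator $\gamma(q-\kappa(z))$ is invertible for
every $z$. The operators
$$\gamma\big(q-\kappa(z)\big)+s\,\gamma\big(\A(t)-q\big),\qquad 0\leq s\leq1,$$
are compact perturbations of it. They are invertible for large $|z|$, uniformly
in $s$, because $\A$ is bounded. For $s=1$ we have $\D(z)$.
\end{proof}

\section{The line bundle of ground states}\label{ground}

Let $m=(t,z')\in M$. Write $b=b_m$ and $A=\A(t)-\kappa(m)$, so that
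$\D(m)=\gamma(A)$. If $m\in B_X$, then
\begin{equation}\label{AQ}
A=Q(b)+O(\hbar).
\end{equation}
If $m\in B_Y$, the same holds for $UAU^*$. The proofs below use only \eqref{AQ}
and the properties of $b$ listed above, so we write them for $B_X$. All estimates
are uniform in $m$.

\subsection{Linear algebra}

Let $E_m\subset V$ be the image of $da(m)$, with the symplectic form transported
by $da(m)$, and let $N_m=E_m^\perp$. Since $a_X=a_Y\circ\phi$ near $r=4$, we
obtain a symplectic bundle $E$ and a real bundle $N$ over $M$.

By Williamson's normal form \cite[\S21.5]{H}, there are linear symplectic
coordinates $(x_k,\xi_k)$ on $T_m(T^*X)$, numbers $\lambda_k>0$, and an
orthonormal basis $e_k,e_k'$ of $E_m$ such that
\begin{equation}\label{normal}
da(m)=\sum_{k=1}^n\sqrt{\lambda_k}\,(\xi_ke_k+x_ke_k').
\end{equation}
The numbers $\Lambda=\sum\lambda_k$ and $\lambda=\min\lambda_k$ depend
continuously on $m$. So does the complex structure $J$ with $Je_k=e_k'$, which
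comes from the polar decomposition of the symplectic form. It is compatible with
that form, and we use it to regard $E$ as a complex bundle.

Consider the even self-adjoint endomorphism of $\bS$
$$\Omega=\frac1i\sum_{j<l}\{b_j,b_l\}(m)\,\gamma_j\gamma_l
=\sum_{k=1}^n\lambda_k\cdot\tfrac1i\gamma(e_k)\gamma(e_k').$$
The operators $\frac1i\gamma(e_k)\gamma(e_k')$ are commuting involutions. Hence
the lowest eigenvalue of $\Omega$ is $-\Lambda$, and the next is
$-\Lambda+2\lambda$. The lowest eigenspace $W_m$ is graded and is stable under
$\gamma(\nu)$ for $\nu\in N_m$. It is the common kernel of the annihilation
operators $\frac12(\gamma(v)-i\gamma(Jv))$, $v\in E_m$, which are complex linear
in $v$. Applying their adjoints to $W_m$ gives the Fock decomposition
\begin{equation}\label{fock}
M\times\bS\cong{\textstyle\bigwedge}E^\vee\,\hat\otimes\,W
\end{equation}
of graded Clifford modules over $E\oplus N$. Here $E^\vee$ is the dual of $E$,
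and $v\in E$ acts on $\bigwedge E^\vee$ by contraction plus its adjoint.

\subsection{The harmonic approximation}

Put $\Delta=\sum A_j^2$ and
$$\|u\|_A^2=\sum\|A_ju\|^2+\hbar\|u\|^2 .$$

\begin{lemma}\label{division}
Let $f$ range over a bounded family of observables. If $f(m)=0$, then
$\|Q(f)u\|\leq C\|u\|_A$. If also $df(m)=0$, then
$|\langle Q(f)u,u\rangle|\leq C\|u\|_A^2$.
\end{lemma}

\begin{proof}
Some $2n$ components of $b$ are coordinates near $m$, and $|b|$ is bounded below
away from $m$. By Taylor's formula and a partition of unity, $f=\sum g_jb_j$ in
the first case and $f=\sum b_jg_{jl}b_l$ in the second, with bounded families of
observables $g_j$, $g_{jl}$. By \eqref{product} and \eqref{AQ}, $Q(f)$ is then
$\sum Q(g_j)A_j+O(\hbar)$, respectively $\sum A_jQ(g_{jl})A_l+O(\hbar)$.
\end{proof}

\begin{lemma}\label{harmonic}
For small $\hbar$, the bottom of the spectrum of $\Delta$ is a simple eigenvalue
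$\hbar\Lambda+o(\hbar)$, and the rest of the spectrum lies above
$\hbar(\Lambda+2\lambda)-o(\hbar)$. The lowest eigenspaces form a line bundle $L$
over $M$, which is trivial over $B_X$ and over $B_Y$.
\end{lemma}

\begin{proof}
By compactness we may argue along sequences $\hbar\to0$, $m\to m_0$, and pass to
subsequences. In this proof $\Lambda$ and $\lambda$ are taken at $m_0$.

{\em The model.} Fix a chart around the base point of $m_0$ and write
$m=(x_m,\xi_m)$. The unitary operator
$$\T w(x)=\hbar^{-n/4}e^{i\xi_m\cdot(x-x_m)/\hbar}\,
w\Big(\frac{x-x_m}{\sqrt\hbar}\Big)$$
on $L^2(\RR^n)$ turns $(x-x_m,\hbar D_x-\xi_m)$ into $\sqrt\hbar\,(y,D_y)$. Let
$\ell_j$ be the operator obtained by substituting $(y,D_y)$ in the $j$-th
component of $da(m_0)$. We have
$b(m+\sqrt\hbar\,\zeta)=\sqrt\hbar\,da(m)\zeta+O(\hbar\langle\zeta\rangle^2)$,
with the same bound on all $\zeta$-derivatives of the remainder. Therefore
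\begin{equation}\label{taylor}
A_j\T w=\sqrt\hbar\;\T\ell_jw+o(\sqrt\hbar),\qquad w\in C_c^\infty(\RR^n).
\end{equation}
By \eqref{normal} and metaplectic invariance \cite[Theorem 18.5.9]{H}, the
operator $\sum\ell_j^2$ is unitarily equivalent to $\sum\lambda_k(y_k^2+D_k^2)$.
Its lowest eigenvalue $\Lambda$ is simple, and the next is $\Lambda+2\lambda$.
Its ground state is a Gaussian $e^{-y\cdot Gy}$ with $\operatorname{Re}G>0$.

{\em Compactness.} Let $u$ be a sequence of unit vectors with
$\|u\|_A=O(\sqrt\hbar)$. Choose $\chi\in C_c^\infty(T^*X)$, supported over the
chart and equal to $1$ near $m_0$, and put $\chi(*)=0$. Choose a cutoff $\psi(x)$
in the chart, equal to $1$ near the projection of the support of $\chi$. Let
$u'=\psi\,Q(\chi)u$. Apply Lemma \ref{division} to $1-\chi$, $(x-x_m)\chi$ and
$(\xi-\xi_m)\chi$. It shows that
$$u-u',\qquad (x-x_m)u',\qquad(\hbar D_x-\xi_m)u'$$
are all $O(\sqrt\hbar)$. So $y\,\T^*u'$ and $D_y\T^*u'$ are bounded in $L^2$. By
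Rellich's theorem, a subsequence of $\T^*u'$ converges in $L^2(\RR^n)$ to a unit
vector $v$, which we call the {\em profile} of $u$. Orthogonal sequences have
orthogonal profiles. By \eqref{taylor},
$$\hbar^{-1/2}\langle A_ju,\T w\rangle
=\hbar^{-1/2}\langle u,A_j\T w\rangle\longrightarrow\langle v,\ell_jw\rangle$$
for all $w\in C_c^\infty(\RR^n)$. Hence
\begin{equation}\label{liminf}
\sum\|\ell_jv\|^2\leq\liminf\hbar^{-1}\langle\Delta u,u\rangle .
\end{equation}

{\em The spectrum.} The operator $\Delta$ is a compact perturbation of the
constant $|q-\kappa(m)|^2\geq1$, so its spectrum below $1$ is discrete. Let
$\hbar\mu_1\leq\hbar\mu_2$ be its first two min-max values. Testing on $\T w$ and
using \eqref{taylor} gives $\limsup\mu_1\leq\Lambda$. Now apply \eqref{liminf} to
a first eigenvector. It follows that $\mu_1\to\Lambda$, and that the profile is
the ground state. If $\mu_2$ stays bounded, a second eigenvector has a profile
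orthogonal to the ground state, so $\liminf\mu_2\geq\Lambda+2\lambda$. This proves
the first assertion. Since $\Delta$ is norm continuous in $m\in M$, the lowest
eigenspaces form a line bundle $L$.

{\em Triviality.} For $m=(x,0)$ in the zero section, let
$$g_m=\hbar^{-n/4}\exp\big(-\operatorname{dist}(x,\cdot)^2/\hbar\big)\,
|d\mathrm{vol}|^{1/2}.$$
After rescaling by $\T^*$ it converges to a real Gaussian centered at $0$. The
inner product of such a Gaussian with $e^{-y\cdot Gy}$ is never zero. So for small
$\hbar$ the orthogonal projection of $g_m$ onto $L_m$ is a nowhere vanishing
continuous section over $X$. Finally, $X$ is a deformation retract of $B_X$.
\end{proof}

Let $P=P_m$ be the orthogonal projection of $\bS\otimes\cH_X$ onto
$W_m\otimes L_m$. It is even, and it commutes with $\gamma(\nu)$ for $\nu\in N_m$.

\begin{lemma}\label{gap}
We have $\|\D(m)P\|=o(\sqrt\hbar)$. Moreover, there are $\epsilon,\delta>0$ such
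that, for small $\hbar$,
$$\|(\D(m)-\gamma(\nu))u\|^2\geq\epsilon\hbar\|u\|^2
\quad\text{if }Pu=0,\ \nu\in N_m,\ |\nu|\leq\delta .$$
\end{lemma}

\begin{proof}
Start from $\D(m)^2=\Delta+\sum_{j<l}\gamma_j\gamma_l[A_j,A_l]$. By \eqref{AQ},
replacing $[A_j,A_l]$ by $[Q(b_j),Q(b_l)]$ changes the quadratic form by
$O(\hbar)\|u\|_A\|u\|$. By \eqref{product} and Lemma \ref{division}, replacing
the latter by the constant $\frac\hbar i\{b_j,b_l\}(m)$ produces an error of the
same size. Since $\sqrt\hbar\,\|u\|\leq\|u\|_A$, we get
\begin{equation}\label{square}
\|\D(m)u\|^2=\langle(\Delta+\hbar\Omega)u,u\rangle+O(\sqrt\hbar)\,\|u\|_A^2 .
\end{equation}

The operators $\Omega$ and $\Delta$ act on different factors of
$\bS\otimes\cH_X$. By Lemma \ref{harmonic}, their lowest eigenvalues cancel to
leading order: on the range of $P$ we have $\Delta+\hbar\Omega=o(\hbar)$ and
$\|u\|_A^2=O(\hbar)\|u\|^2$. This proves the first assertion.

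On $\ker P$ we have $\Delta+\hbar\Omega\geq\lambda\hbar$ for small $\hbar$. As
$\Omega$ is bounded, the form of $\Delta+\hbar\Omega$ is at least a fixed positive
multiple of $\|u\|_A^2$ there. So \eqref{square} gives
$\|\D(m)u\|^2\geq2\epsilon\|u\|_A^2$ on $\ker P$, for some $\epsilon>0$. Next,
$$(\D(m)-\gamma(\nu))^2=\D(m)^2+|\nu|^2-2\sum\nu_jA_j .$$
Because $\nu\perp E_m$, the observable $\sum\nu_jb_j$ vanishes to second order at
$m$. By \eqref{AQ} and Lemma \ref{division}, the form of the last term is bounded
by $C|\nu|\,\|u\|_A^2$. Take $\delta=\epsilon/C$.
\end{proof}

\section{A Riemann--Roch formula for the index}\label{RR}

We recall the Chern character of the Thom class (see \cite[III, \S2]{AS}). For a
complex bundle $E$ with its complex orientation, let $\pi_*$ denote integration
over the fibers. Then
\begin{equation}\label{thom}
\pi_*\ch\big[{\textstyle\bigwedge}E^\vee,\gamma\big]=\Td(E)^{-1}
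=\prod_k\frac{1-e^{-x_k}}{x_k},
\end{equation}
where the $x_k$ are the Chern roots of $E$. In particular
$\int_V\ch[\bS,\gamma]=\pm1$, and we orient $V$ so that the sign is $+$.

\begin{proposition}\label{RRprop}
For small $\hbar$,
$$\ind\Phi=\int_M\Td(E)\,e^{c_1(L)} .$$
\end{proposition}

\begin{proof}
Decrease the number $\delta$ of Lemma \ref{gap} so that $\delta<1/2$ and the closed
$\delta$-neighborhood of $M$ is tubular. It is then disjoint from the closed
$\delta$-balls around $\pm z_*$. Fix $\delta$ and take $\hbar$ small.

If an observable $b$ with values in $V$ is bounded away from zero, then
\eqref{product} gives
$$\gamma(Q(b))\,\gamma(Q(b/|b|^2))=1+O(\hbar).$$
Hence $\D(z)$ is invertible, with inverse $O(1)$, when $z$ is at distance at least
$\delta$ from $M\cup\{\pm z_*\}$. (For large $|z|$ this holds because $\A$ is
bounded.) So $\int_V\ch\Ind\D$ is the sum of the contributions of the two balls
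and of the tube.

{\em The two balls.} On the ball around $z_*$, the family is the direct sum of an
invertible family on $\bS\otimes L^2(X)$ and of $\gamma(z_*-z)$ on
$\bS\otimes\ker\Phi^*$. It contributes $\dim\ker\Phi^*$. On the ball around $-z_*$
we may remove $R=O(\hbar)$ by a linear homotopy. After conjugation by $U$, what
remains is the sum of an invertible family and of $\gamma(z_*-\kappa(z))$ on
$\bS\otimes\ker\Phi$. Here $\kappa$ reverses the orientation, so the contribution
is $-\dim\ker\Phi$. Together the balls contribute $-\ind\Phi$.

{\em The tube.} Identify it with the $\delta$-disc bundle of $N$. For $m\in B_X$
send $(m,\nu)$ to $z=m+\nu$. For $m\in B_Y$ first reverse the sign of the
$t$-component of $\nu$. Over the cylinder that component is zero, so the two rules
agree on the common boundary. In both cases $\kappa(z)=\kappa(m)+\nu$.

The operators $\A(t)$ at $z$ and at $m$ are equal. Indeed, over the cylinder the
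two points have the same $t$, and elsewhere both lie in $\{t\geq1\}$ or both in
$\{t\leq-1\}$. Therefore
$$\D(z)=\D(m)-\gamma(\nu).$$
Deform $\D(m)$ linearly to $(1-P)\D(m)(1-P)$. The perturbation has finite rank,
and its norm is $o(\sqrt\hbar)$ by Lemma \ref{gap}. So the family stays invertible
for $|\nu|=\delta$. The new family commutes with $P$. On $\ker P$ it is
self-adjoint and, by Lemma \ref{gap}, bounded away from zero for all
$|\nu|\leq\delta$; hence it is invertible there. On the range of $P$ it equals
$-\gamma(\nu)$. The index over the tube is thus
$$[W\otimes L,-\gamma]=[W,\gamma]\cdot[L]\in K_c(N).$$

Orient $N$ so that $E\oplus N=M\times V$ as oriented bundles. Our identification
of the tube preserves orientations over $B_X$, and hence everywhere, since $M$ is
connected. By \eqref{fock}, the class $[\bS,\gamma]$ on $E\oplus N$ is the product
of $[\bigwedge E^\vee,\gamma]$ and $[W,\gamma]$. Take Chern characters, integrate
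over the fibers and use \eqref{thom}. We get
$$1=\Td(E)^{-1}\,\pi_*\ch[W,\gamma].$$
So the tube contributes $\int_M\Td(E)\,e^{c_1(L)}$.

By Proposition \ref{zero}, the contributions add up to zero.
\end{proof}

\section{The local formula}\label{local}

\begin{theorem}\label{main}
Let $\Phi$ be an elliptic Fourier integral operator of order zero whose canonical
relation is the graph of $\phi$, and let $\theta_0$ be given by \eqref{theta}.
\begin{enumerate}
\item We have
$$\ind\Phi=\int_Me^{\theta_0}\hat A(M).$$
If $n\geq2$, this number equals $\int_M\hat A(M)$.
\item Choose connections on $T(T^*X)$ and $T(T^*Y)$ that correspond under $\phi$
near $\partial B_X$, and let $\hat A(T^*X)$ and $\hat A(T^*Y)$ be their
$\hat A$-forms. Then, for any closed form on $M$ representing $\theta_0$,
$$\ind\Phi=\int_{B_X}e^{\theta_0}\hat A(T^*X)-\int_{B_Y}e^{\theta_0}\hat A(T^*Y).$$
\item The form $\theta_0$ represents the constant term of the characteristic class
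of the deformation ${\mathbb A}^\hbar(M)$ of \cite{LNT}.
\end{enumerate}
\end{theorem}

The proof occupies the four subsections below.

\subsection{The case $n\geq2$}

\begin{lemma}\label{MV}
Let $n\geq2$, and let $\vartheta\in H^2(M;\CC)$ restrict to zero on $B_X$ and on
$B_Y$. Then $\int_Me^\vartheta\hat A(M)=\int_M\hat A(M)$.
\end{lemma}

\begin{proof}
By the Mayer--Vietoris sequence, $\vartheta$ is represented by $d\rho\wedge\beta$
for a closed $1$-form $\beta$ on $S^*X$. In particular $\vartheta^2=0$. For $n=2$
this suffices, since $\hat A(M)$ has no component of degree $2$. For $n\geq3$ the
fibers of $S^*X$ are simply connected, so the class of $\beta$ comes from
$H^1(X)=H^1(B_X)$. Then $\vartheta=0$.
\end{proof}

The real bundles $E\oplus N$ and $TM\oplus N$ are both trivial, so
$\hat A(E)=\hat A(M)$. Proposition \ref{RRprop} therefore reads
$$\ind\Phi=\int_Me^{\vartheta}\hat A(M),\qquad\vartheta=\tfrac12c_1(E)+c_1(L).$$
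Over the zero sections $X$ and $Y$, the bundle $E$ has a Lagrangian subbundle. So
it is a complexification there, and $2c_1(E)=0$. Together with
Lemma \ref{harmonic}, this shows that $\vartheta$ vanishes on $B_X$ and on $B_Y$.
The same is true of the class of $\theta_0$, which is $-\frac1{2\pi}d(\rho\alpha)$
on $B_X$ and zero on $B_Y$. Applying Lemma \ref{MV} to both classes proves part (1)
for $n\geq2$.

\subsection{The case of the circle}

Let $X=Y=\RR/2\pi\ZZ$. After composing with the reflection of $Y$ if necessary, we
may assume that $\phi$ preserves the two half-cylinders $\pm\xi>0$. Since $\phi$
preserves $\xi\,dx$, it is given on them by the cotangent lifts of orientation
preserving diffeomorphisms $f_\pm$. Let $F_\pm$ be the corresponding unitary
operators on half-densities, and let $\Pi_\pm$ be the projections onto the
nonnegative and the negative Fourier modes. Then
$$\Phi_1=F_+\Pi_++F_-\Pi_-$$
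is an elliptic Fourier integral operator associated with $\phi$, with locally
constant symbol. Its index is the difference of the traces of the smoothing
operators $1-\Phi_1^*\Phi_1$ and $1-\Phi_1\Phi_1^*$. Their kernels vary
continuously along isotopies from $f_\pm$ to the identity, so $\ind\Phi_1=0$.

Now $\Phi_1^*\Phi$ is an elliptic pseudodifferential operator whose symbol has
logarithmic derivative $i\alpha$. By Noether's formula, its index is the winding
number of the symbol for $\xi<0$ minus the winding number for $\xi>0$. With the
orientation $d\xi\wedge dx$, Stokes' theorem gives
$$\ind\Phi=-\frac1{2\pi}\int_{\partial B_X}\alpha=\int_M\theta_0 .$$
This completes the proof of part (1).

\subsection{The formula with connections}

The bundle $E$ is glued from $T(T^*X)|_{B_X}$ and $T(T^*Y)|_{B_Y}$ by $d\phi$.
Choose a smooth map of $M$, homotopic to the identity and preserving each half,
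which collapses a thin collar of $\partial B_X$ onto $\partial B_X$ along the
$t$-direction. The pullbacks of the two connections fit together into a smooth
connection on the pullback of $E$. Its $\hat A$-form represents
$\hat A(E)=\hat A(M)$. Pull back $\theta_0$ as well. The map has degree one on each
half and fixes the boundary, so it does not change the two integrals in part (2).
Thus part (2) follows from part (1).

\subsection{The characteristic class of the deformation}

It remains to compare \eqref{theta} with the definition in \cite{LNT}. The algebra
${\mathbb A}^\hbar(M)$ consists of pairs of formal symbols, on the radial
compactifications of $T^*X$ and $T^*Y$, whose expansions at infinity correspond
under conjugation by $\Phi$. Its characteristic class is the curvature of a Fedosov
connection. We restore the factors $2\pi i$, which are left implicit in \cite{LNT},
so that the leading term of this class is $\omega/2\pi\hbar$.

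The constant term has the following standard description; see \cite{F},
\cite[\S6]{GR} and \cite{N}. Identify the deformation with formal series of
functions in such a way that
$$f\star g=fg+\tfrac\hbar{2i}\{f,g\}+O(\hbar^2).$$
Then, modulo $\hbar^2$, the bracket $\frac i\hbar(f\star g-g\star f)$ is the Poisson
bracket of $\omega+2\pi\hbar\,\Theta$ for a closed $2$-form $\Theta$, and $\Theta$
represents the constant term. Two such identifications differ to first order by a
vector field, which changes $\Theta$ by an exact form. The description is a local
computation with the Fedosov connection, so it holds equally over a symplectic Lie
algebroid.

The Weyl symbol of an operator on half-densities is invariantly defined modulo
$\hbar^2$. On each cotangent bundle it gives an identification as above, with
$\Theta=0$. Suppose that $G\Phi=\Phi F$ modulo smoothing operators, where $F$ and
$G$ have Weyl symbols $f_0+\hbar f_1+\cdots$ and $g_0+\hbar g_1+\cdots$ near
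infinity. Then $f_0=g_0\circ\phi$, and
\begin{equation}\label{sub}
f_1=g_1\circ\phi+\alpha(H_{f_0}).
\end{equation}
To see this we follow an argument of Weinstein \cite{W1}, based on the transport
equation \cite[Theorem 25.2.4]{H}. Consider a Lagrangian distribution with symbol
$s$, and an operator whose principal symbol $p$ vanishes on the Lagrangian and whose
subprincipal symbol is $p'$. The transport equation says that the image of the
distribution has symbol $\frac1i\mathcal L_{H_p}s+p's$. Apply this to the kernel of
$\Phi$ and to $G\otimes1-1\otimes{}^tF$, which is pseudodifferential near the graph
of $\phi$. The symplectic half-density is invariant under Hamiltonian flows, so
$$\tfrac1iH_{f_0}\sigma+(g_1\circ\phi-f_1)\,\sigma=0 ,$$
which is \eqref{sub}.

Let $w$ be the vector field on $T^*X$ with $\iota_w\omega=\rho\alpha$, so that
$wf=\rho\,\alpha(H_f)$. By \eqref{sub}, the map
$$(f,g)\longmapsto(f+\hbar\,wf,\ g)$$
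identifies, modulo $\hbar^2$, the pairs satisfying $f=g\circ\phi$ at infinity with
the elements of ${\mathbb A}^\hbar(M)$. It preserves the form of the product, since
$w$ is a derivation. In this identification the bracket on $T^*Y$ is the Poisson
bracket of $\omega$. On $T^*X$ it is the Poisson bracket of
$$\omega-\hbar\,\mathcal L_w\omega=\omega-\hbar\,d(\rho\alpha)
=\omega+2\pi\hbar\,\theta_0 .$$
So $\Theta=\theta_0$. This proves part (3), and with it Theorem \ref{main}. \qed

\begin{remark}
The last theorem of \cite{LNT} states that some $\Phi_0$ has index
$\int_M\hat A(M)e^{c_1(\mathcal E)/2}$. Here $\mathcal E$ is a complex bundle, stably
isomorphic to $TM$ as a real bundle, which restricts on each half to the symplectic
tangent bundle. This also follows. For $n\geq2$, Lemma \ref{MV} applies to
$\frac12c_1(\mathcal E)$, so every $\Phi$ has this index. For $n=1$ the number is an
integer, because $w_2(M)=0$, and every integer is the index of some $\Phi$.
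\end{remark}

\end{document}
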